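\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{On Relaxation of the Boltzmann Hierarchy at Arbitrary Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider correlated solutions of the Boltzmann hierarchy on the torus, for cutoff hard potentials and Maxwell molecules. Miller recently proved uniqueness and exponential decay for Sobolev solutions of small activity that share the conserved moments of one Maxwellian, with existence as a hypothesis. For hierarchies of probability densities we remove the smallness, the regularity, and the moment condition. A Ruelle bound of any size on one local velocity moment, together with integrability of the initial data, gives
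\[
\|f_k(t)-f_k^\infty\|_{L^1}+\Ent\bigl(f_k(t)\mid f_k^\infty\bigr)\le Cke^{-\eta t},
\]
where $f_k^\infty$ is an explicit mixture of product Maxwellians. For hard potentials, $\eta$ can be any rate below the linearized one. In Miller's norms we obtain uniqueness and level-proportional decay at every activity, and we prove global existence for all data in his small-activity range. The main step concerns the Boltzmann equation itself: for hard potentials, an upper bound on the collision frequency forces exponential relaxation of energy-conserving solutions with finite entropy and a finite moment of order above two.
\end{abstract}

\tableofcontents

\section{Introduction}

A rarefied gas on $\T^3$ whose particles may be correlated is described by the sequence $F=(f_k)_{k\ge1}$ of its joint $k$-particle densities. This sequence evolves by the Boltzmann hierarchy
\begin{equation}\label{eq:BH}
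\partial_tf_k+\sum_{j=1}^kv_j\cdot\nabla_{x_j}f_k=\sum_{j=1}^kQ_j^{k+1}f_{k+1},\qquad k\ge1,
\end{equation}
in which $Q_j^{k+1}$ accounts for collisions of particle $j$ with a partner at the same position. The hierarchy is linear, and $f^{\otimes k}$ solves it whenever $f$ solves the Boltzmann equation. Every average of product Maxwellians is therefore stationary. The simplest one is $\mu^{\otimes k}$, where $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\emph{If a correlated solution stays bounded but starts far from all these states, does it relax to one of them, and how fast?}

Spohn \cite{Spohn} interpreted solutions of \eqref{eq:BH} as statistical mixtures of Boltzmann solutions. Mixtures also underlie the spatially homogeneous theory of Arkeryd, Caprino, and Ianiro \cite{ACI}, the near-vacuum theory of Ampatzoglou, Miller, Pavlovi\'c, and Taskovi\'c \cite{AMPT}, and the uniqueness theorem of Chen and Holmer \cite{CH}. Near equilibrium, Esposito and Pulvirenti \cite{EP} constructed exponentially decaying statistical solutions for hard spheres. Miller \cite{Miller} proved an energy inequality in tensor Sobolev norms weighted by an activity $z$. It gives uniqueness and decay when $z$ lies below a threshold $z_*$ and the conserved moments of each particle, conditioned on the others, are those of $\mu$. Existence for general data is left there as an assumption.

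Far from equilibrium, the known rates for the Boltzmann equation are conditional. Desvillettes \cite{Des} and Lions \cite{Lions} proved convergence along subsequences, without a rate. Desvillettes and Villani \cite{DV} obtained almost exponential decay under uniform Sobolev bounds of high order. For hard spheres, Gualdani, Mischler, and Mouhot \cite{GMM} improved this to the linearized rate. He, Jiang, Kim, Lee, and Park \cite{HJKLP} recently replaced smoothness by a uniform bound on $\int W(v)\sup_xf\,dv$ for a suitable weight $W$. They treat bounded data, hard potentials, and angular kernels bounded below, and obtain weighted $L^\infty$ decay with a prefactor that depends on the solution. As they point out, their hypothesis is stronger than a bound on local velocity moments. Lee \cite{Lee} gives constructive constants under pointwise upper and lower bounds on $f$, and a criterion involving only the density for the BGK model.

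We prove exponential relaxation for the Boltzmann equation from a bound on one local moment, with constants that are uniform over all solutions obeying the same bounds. The convergence is in weighted $L^1$ and in entropy, since our data may be unbounded. The uniformity lets us average the estimate and pass to the hierarchy.

\subsection{Main results}
Let $\gamma\in[0,1]$ be the homogeneity of the collision kernel, and let $m>0$ with $m\ge\gamma$. Our a priori hypothesis is the \emph{Ruelle bound}
\begin{equation}\label{eq:Ruelle}
\int f_k(t,X_k,V_k)\prod_{j=1}^k\jb{v_j}^m\,dV_k\le R^k\qquad\text{for all $k,t$ and a.e.\ $X_k$},
\end{equation}
where $R$ may be arbitrarily large. For a factorized solution and $m=\gamma>0$, it says that the collision frequency is $O(\jb v^\gamma)$. We prove three results.

\begin{enumerate}
\item Under \eqref{eq:Ruelle} and initial integrability conditions, $f_k(t)$ converges exponentially to a mixture of product Maxwellians determined by $F(0)$. The relative entropy per particle decays uniformly in $k$ (Theorem~\ref{thm:main}).
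\item In Miller's spaces $\X_z$, the threshold $z_*$ is unnecessary for probability densities. For \emph{every} $z>0$, such solutions are unique and their centered coefficients satisfy
\[
\|h_k(t)\|_{\Hc_k}\le\bigl(C_ze^{-c_0\lambda t}\bigr)^k
\]
(Theorem~\ref{thm:activity}). Here $c_0,\lambda$ are the constants of \cite{Miller}, where the rate is $c_0\lambda(1-z/z_*)$.
\item For $z<z_*$, every datum in $\X_z$ generates a global energy solution, so the theorems of \cite{Miller} become unconditional (Theorem~\ref{thm:existence}).
\end{enumerate}

We do not prove global existence at large activity, which would include the large-data problem for the Boltzmann equation. The prefactors in the first two results come from compactness and are not explicit.

A local moment bound allows a solution that is close to equilibrium in $L^1$ to carry a perturbation of order one on a small set of positions. The quadratic term is not small there. We first show that the \emph{deficit} of the solution below its Maxwellian does become small at every position. Collisions with this background then damp both fast particles and large values of the density. As a result the perturbation, divided by its size, cannot concentrate, and its limit solves the linearized equation.

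Sections~\ref{sec:setup} and~\ref{sec:results} give the setting and the statements. Section~\ref{sec:operators} contains the collision estimates, which Section~\ref{sec:branch} applies to a single Boltzmann solution. The hierarchy theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:consequences} treats observables. Appendix~\ref{sec:appendix} justifies the entropy and moment calculations for rough solutions.

\section{The hierarchy and its mixing law}\label{sec:setup}
The torus $\T^3=(\R/2\pi\mathbb Z)^3$ has total measure one. We write $\Omega=\T^3\times\R^3$, $\Tr=\partial_t+v\cdot\nabla_x$, $\jb v=(1+|v|^2)^{1/2}$, and
\[
|g|_s(x)=\int|g(x,v)|\jb v^s\,dv,\qquad \|g\|_s=\int|g|_s\,dx,\qquad \Ent(f\mid g)=\int f\log\frac fg .
\]
Thus $\|\cdot\|_2$ is a weighted $L^1$ norm. Lebesgue norms are always written $\|\cdot\|_{L^p}$.

\subsection{Collision law and linearized rate}
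Primes and stars denote evaluation at $v_*$ and at $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$. Let $\theta$ be the angle between $v-v_*$ and $\sigma\in\Sb^2$, and put $\Delta\psi=\psi'+\psi_*'-\psi-\psi_*$. We use the kernels of \cite{Miller} throughout.

\begin{assumption}
$B=|v-v_*|^\gamma b(\cos\theta)$, where $0\le\gamma\le1$ and $b\in C^1([-1,1])$ is nonnegative and not identically zero.
\end{assumption}

With $b_0=\int b\,d\sigma$, set
\[
Q^+(f,g)=\int Bf'g_*'\,dv_*d\sigma,\qquad \nu[g]=b_0\int|v-v_*|^\gamma g_*\,dv_*,\qquad Q(f)=Q^+(f,f)-\nu[f]f.
\]
Since $|v-v_*|\le\jb v\jb{v_*}$,
\begin{equation}\label{eq:bilinear}
|Q^+(f,g)|_0+|\nu[g]f|_0\le2b_0|f|_\gamma|g|_\gamma.
\end{equation}

The letter $M$ denotes a Maxwellian of unit mass that is independent of $x$, and $M_f$ is the one with the total momentum and energy of $f$. Put $\nu_M=\nu[M]\asymp\jb v^\gamma$ and
\[
K_Mg=Q^+(M,g)+Q^+(g,M)-M\nu[g].
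\]
Let $\bar K_M$ be the same operator with the last sign reversed. By Grad's estimates \cite{Grad} (see also \cite[Section~2]{DHWY}), $\bar K_M$ has kernel $M^{1/2}(v)\mathsf k(v,w)M^{-1/2}(w)$, where $\mathsf k$ is symmetric and
\begin{equation}\label{eq:Grad}
0\le\mathsf k(v,w)\le C|v-w|^{-2}e^{-c|v-w|^2},\qquad\int\mathsf k(v,w)\,dw\le C\jb v^{-1}.
\end{equation}
By translation and scaling, the constants are uniform on compact sets of Maxwellians. The operator $K_M$ is compact on $L^2(M^{-1}dv)$.

The operator $-v\cdot\nabla_x-\nu_M+K_M$ generates a semigroup on $L^2(M^{-1}dx\,dv)$. On functions with zero total mass, momentum, and energy, its norm is $O(e^{-\eta t})$ for some $\eta>0$ \cite{Ukai,Duan}. Let $\omega(M)>0$ be the supremum of such $\eta\le\inf\nu_M$. For $q>2$ define
\[
\kappa_q=\frac1{b_0}\int b\,\Bigl(\cos^q\frac\theta2+\sin^q\frac\theta2\Bigr)d\sigma<1,\qquad
\omega_q(M)=\begin{cases}\omega(M),&\gamma>0,\\ \min\{\omega(M),(1-\kappa_q)b_0\},&\gamma=0.\end{cases}
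\]

\subsection{Density hierarchies and centering}
A hierarchy is \emph{admissible} if each $f_k$ is a symmetric probability density on $\Omega^k$ and is a marginal of $f_{k+1}$. By the Hewitt--Savage theorem \cite{HS}, there is then a unique law $\pi$ on the probability measures on $\Omega$ with $f_k=\int f^{\otimes k}d\pi(f)$ for all $k$. We call it the \emph{mixing law}. The centered coefficients of \cite{EP,Miller} are
\[
g_k=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}f_{|S|}\bigl((x_i,v_i)_{i\in S}\bigr)\prod_{i\notin S}\mu(v_i)=\int(f-\mu)^{\otimes k}d\pi,\qquad h_k=(\mu^{\otimes k})^{-1/2}g_k,
\]
with $f_0=1$. We write $H=(h_k)_{k\ge1}$.

Following \cite{Miller}, $F$ is \emph{macroscopically admissible} if $\int\psi(v_k)f_k\,dx_kdv_k=\jb{\psi,\mu}f_{k-1}$ for all $k$ and all $\psi\in\operatorname{span}\{1,v,|v|^2\}$. The cases $k=1,2$ say that $\jb{\psi,f}$ has mean $\jb{\psi,\mu}$ and variance zero under $\pi$. Hence macroscopic admissibility is equivalent to $M_f=\mu$ almost surely.

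\subsection{The activity spaces}
We recall the framework of \cite{Miller}. Write $\nu=\nu_\mu$, and let $\Pi$ be the $L^2(\Omega)$ projection onto $\mu^{1/2}\operatorname{span}\{1,v,|v|^2\}$. The space $\Hc=H^2(\Omega)\cap\ker\Pi$ carries the Mouhot--Neumann inner product \cite{MN}. This is a constant-coefficient form in the derivatives of order at most two, equivalent to the usual one. The space $\Dc\subset\Hc$ carries the $H^2$ norm with weight $\nu$.

Let $\Hc_k$ be the symmetric Hilbert tensor power of $\Hc$. The squared norm of $\Dc_k$ is the sum of the $k$ squared norms obtained by replacing one factor $\Hc$ with $\Dc$. Duals are taken with pivot $\Hc_k$. The core $\mathscr C_k$ is spanned by symmetrized products of Schwartz functions in $\ker\Pi$. The spaces $\X_z$ and $\widetilde\X_z$ have squared norms
\[
\Ec_z(H)^2=\sum_{k\ge1}z^{-2k}\|h_k\|_{\Hc_k}^2\qquad\text{and}\qquad\sum_{k\ge1}z^{-2k}\|h_k\|_{\Dc_k}^2 .
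\]
In the centered variables, \eqref{eq:BH} is equivalent to
\begin{equation}\label{eq:centered}
\partial_th_k=A^kh_k+\Gamma^{k+1}h_{k+1}.
\end{equation}
Here $A^k$ is the sum over the slots of $A=-v\cdot\nabla_x-\nu+K$, with $K=\mu^{-1/2}K_\mu\mu^{1/2}$. The operator $\Gamma^{k+1}$ is $\sum_jQ_j^{k+1}$ conjugated by the same weights. By \cite[Propositions~4 and~7]{Miller}, there are $\lambda,c_0,C_\Gamma>0$ such that, for $u\in\mathscr C_k$ and $G\in\Dc_{k+1}$,
\begin{equation}\label{eq:Miller}
\begin{gathered}
\jb{A^ku,u}_{\Hc_k}\le-\lambda\|u\|_{\Dc_k}^2\le-c_0\lambda k\|u\|_{\Hc_k}^2,\\
\|\Gamma^{k+1}G\|_{\Dc_k^*}\le\sqrt2C_\Gamma\|G\|_{\Dc_{k+1}}.
\end{gathered}
\end{equation}
Moreover, $\Pi$ annihilates $\Gamma^{k+1}G$ in every slot. The threshold is $z_*=\lambda/(\sqrt2C_\Gamma)$.

\section{Solution classes and precise main results}\label{sec:results}

\subsection{Ruelle bounds and the support of the mixing law}
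For $p>1$ and $q>2$, our condition on the initial data is
\begin{equation}\label{eq:initial}
\|f_k(0)\|_{L^p}\le R^k,\qquad\int_{\Omega^k}f_k(0)\prod_{j=1}^k\jb{v_j}^q\le R^k,\qquad k\ge1.
\end{equation}
Geometric bounds on all levels constrain almost every member of the mixture, as in \cite{CHPS,AMPT}. Let $\mathcal K$ be the set of probability measures $f=f_x(dv)\,dx$ with $\int\jb v^mf_x(dv)\le R$ for a.e.\ $x$. Let $\mathcal B_z$ be the set of nonnegative functions $\mu+\mu^{1/2}h$ with $h\in\Hc$ and $\|h\|_\Hc\le z$. Both sets are compact for narrow convergence.

\begin{lemma}\label{lem:support}
Let $\pi$ be the mixing law of an admissible hierarchy. The bound \eqref{eq:Ruelle} implies $\pi(\mathcal K)=1$. The bounds \eqref{eq:initial} imply $\|f\|_{L^p}\le R$ and $\|f\|_q\le R$ almost surely. The condition $H\in\X_z$ implies $\pi(\mathcal B_z)=1$.
\end{lemma}
\begin{proof}
A random variable whose even moments are $O(a^k)$ is bounded by $a$. The $k$th moment of $\jb{\varphi,f}$ is $\jb{\varphi^{\otimes k},f_k}$. The first two claims follow by taking $\varphi=\chi(x)\jb v^m$ with $\chi\ge0$, then $\varphi=\jb v^q$, and finally $\varphi\in C_c$ in the unit ball of $L^{p'}$. Countable dense sets of test functions suffice.

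For the third claim, let $r_\varphi\in\Hc$ represent the functional $u\mapsto\jb{\varphi,u}_{L^2}$. The $k$th moment of $\jb{\mu^{-1/2}\varphi,f-\mu}$ is $\jb{r_\varphi^{\otimes k},h_k}_{\Hc_k}\le(z\|r_\varphi\|_\Hc)^k\Ec_z(H)$. So almost surely this variable is bounded by $z\|r_\varphi\|_\Hc$ for all $\varphi\in C_c$. The Riesz theorem gives $f-\mu=\mu^{1/2}h$ with $\|h\|_\Hc\le z$.
\end{proof}

We give meaning to the restriction $x_{k+1}=x_j$ in \eqref{eq:BH} by mollifying $f_{k+1}$ in $x_{k+1}$ and passing to the limit in distributions. Under \eqref{eq:Ruelle} the limit exists, and
\begin{equation}\label{eq:trace}
Q_j^{k+1}f_{k+1}=\int f^{\otimes(j-1)}\otimes Q(f)\otimes f^{\otimes(k-j)}\,d\pi ,
\end{equation}
where $\jb{\varphi,Q(f)}=\int B(\varphi'-\varphi)\,d\sigma f_x(dv)f_x(dv_*)\,dx$. Indeed, for $f\in\mathcal K$ the mollifications of $\jb v^\gamma f_x$ converge narrowly for a.e.\ $x$, by Lebesgue differentiation, and \eqref{eq:bilinear} allows dominated convergence. The same limit shows that $\jb{\varphi,Q(f)}$ is a bounded Borel function on $\mathcal K$. When $H\in\X_z$, this definition agrees with the Sobolev trace used in \cite{Miller}.

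\begin{definition}
An \emph{$(m,R)$-solution} on $[0,T]$ is a family of admissible hierarchies, narrowly continuous at each level, that satisfies \eqref{eq:Ruelle}, solves \eqref{eq:BH} in distributions, and obeys the energy inequality $\|f_1(t)\|_2\le\|f_1(0)\|_2<\infty$.

An \emph{$(m,R)$-branch} is a curve of probability densities $f\in C([0,T];L^1(\Omega))$, with finite constant energy, such that $\Tr f=Q(f)$ in distributions and $|f(t)|_m\le R$ a.e.\ for every $t$.
\end{definition}

For a branch, the gain and loss terms are bounded in $\|\cdot\|_1$ by $CR\|f\|_2$. Thus momentum is conserved, and $f$ is absolutely continuous along almost every characteristic. We use the chain rule and Duhamel's formula in this sense.

\subsection{Energy solutions}
The next definition restates \cite[Definition~8]{Miller}.

\begin{definition}
A \emph{strong solution} of $\partial_tu=A^ku+\mathsf F$ is a limit in $C([0,T];\Hc_k)\cap L^2(0,T;\Dc_k)$ of $C^1$ curves $u_n$ in $\mathscr C_k$ such that $\partial_tu_n-A^ku_n\to\mathsf F$ in $L^2(0,T;\Dc_k^*)$. An \emph{$\X_z$-solution} is a distributional solution $H\in L^\infty(0,T;\X_z)\cap L^2(0,T;\widetilde\X_z)$ of \eqref{eq:centered}, with $H(0)\in\X_z$, that is strong at every level.
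\end{definition}

By \cite[Theorems~1 and~2]{Miller}, if $z<z_*$ and $\eta_z=c_0\lambda(1-z/z_*)$, every $\X_z$-solution satisfies
\begin{equation}\label{eq:MillerDecay}
\Ec_z(H(t))\le e^{-\eta_zt}\Ec_z(H(0)),\qquad\|h_k(t)\|_{\Hc_k}\le z^ke^{-k\eta_zt}\Ec_z(H(0)).
\end{equation}

\subsection{Relaxation, uniqueness, and existence}
Our first theorem identifies the limit and the rate. The constants in the theorems below do not depend on $T$, so the estimates apply to global solutions.

\begin{theorem}\label{thm:main}
Let $m>0$, $m\ge\gamma$, $p>1$, $q>2$, and $R<\infty$. There are $C,\eta>0$, depending only on these numbers and $B$, with the following property. Let $F$ be an $(m,R)$-solution on $[0,T]$ satisfying \eqref{eq:initial}, let $\pi_0$ be its initial mixing law, and put $f_k^\infty=\int M_f^{\otimes k}\,d\pi_0(f)$. Then
\begin{equation}\label{eq:main}
\|f_k(t)-f_k^\infty\|_{L^1}+\Ent\bigl(f_k(t)\mid f_k^\infty\bigr)\le Cke^{-\eta t},\qquad k\ge1,\quad0\le t\le T.
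\end{equation}
In addition:
\begin{enumerate}
\item[(a)] If $M_f$ lies almost surely in a compact set $\Mf'$, then any $\eta>0$ that is smaller than $\omega_q(M)$ for all $M\in\Mf'$ is allowed, with $C$ depending also on $\eta$ and $\Mf'$.
\item[(b)] If $F(0)$ is macroscopically admissible, then $\|g_k(t)\|_{L^1}\le(C_\eta e^{-\eta t})^k$ for every $\eta<\omega_q(\mu)$.
\item[(c)] For any $R'<\infty$, every $(2+\gamma,R')$-solution with the same initial data coincides with $F$.
\end{enumerate}
\end{theorem}

For solutions in the activity spaces, the decay holds in the tensor Sobolev norms themselves.

\begin{theorem}\label{thm:activity}
Let $z>0$ be arbitrary. Let $F$ be an admissible, narrowly continuous, distributional solution of \eqref{eq:BH} on $[0,T]$ with $H(t)\in\X_z$ for every $t$. Then $F$ is the only such solution with its initial data, and
\[
\|h_k(t)\|_{\Hc_k}\le\bigl(C_ze^{-c_0\lambda t}\bigr)^k,\qquad k\ge1,\quad0\le t\le T,
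\]
where $C_z$ depends only on $z$, $B$, and the inner product of $\Hc$. In particular, $\Ec_z(H(t))\le2z^{-1}C_ze^{-c_0\lambda t}$ as soon as the right side is at most one.
\end{theorem}

This covers every $\X_z$-solution that comes from an admissible hierarchy. Unlike \eqref{eq:MillerDecay}, it uses positivity, and it does not assert contraction of differences. Below the threshold, existence holds for signed data as well.

\begin{theorem}\label{thm:existence}
Let $0<z<z_*$. Every $H(0)\in\X_z$ is the initial value of a unique global $\X_z$-solution. If $H(0)$ comes from an admissible hierarchy, then so does $H(t)$ for all $t\ge0$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:activity} rest on the following result for the Boltzmann equation.

\begin{theorem}\label{thm:branch}
Let $m>0$, $m\ge\gamma$, $q>2$, and $R<\infty$. There are $C,\eta>0$, depending only on these numbers and $B$, such that every $(m,R)$-branch with
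\begin{equation}\label{eq:branchdata}
\int f(0)\bigl(\jb v^q+\log_+f(0)\bigr)\,dx\,dv\le R
\end{equation}
satisfies $\|f(t)-M_f\|_q+\Ent(f(t)\mid M_f)\le Ce^{-\eta t}$ on $[0,T]$. Among branches with $M_f$ in a compact set $\Mf'$, any $\eta>0$ that is smaller than $\omega_q(M)$ for all $M\in\Mf'$ is allowed, with $C$ depending also on $\eta$ and $\Mf'$.
\end{theorem}

Examples far from equilibrium include all finite mixtures of energy-conserving homogeneous solutions whose data lie in $L^p$ and have a finite $q$th moment. Inhomogeneous examples come from the large-amplitude solutions of \cite{DHWY} and, for hard spheres, the weakly inhomogeneous solutions of \cite{GMM} with data in $L^p$.

\section{Operator estimates}\label{sec:operators}
In this section and the next we fix $m,q,R$ as in Theorem~\ref{thm:branch}, and constants may depend on them and on $B$. Lowering $m$ weakens the hypothesis, so we assume $m\le1$. Let $\Mf$ be the compact set of Maxwellians with $\|M\|_2\le R$ and $\int M\log M\le R$. All estimates are uniform in $M\in\Mf$. We write $\phi=\jb v^q$.

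\subsection{Fast particles}
We have $|v'-v_*|=|v-v_*|\cos\frac\theta2$, so $\jb{v'}\le\jb v\cos\frac\theta2+2\jb{v_*}$. The same holds for $v_*'$ with the sine. This gives a Povzner inequality: for $\kappa\in(\kappa_q,1)$,
\begin{equation}\label{eq:Povzner}
\int b\,(\phi'+\phi_*')\,d\sigma\le\kappa b_0\phi+C_\kappa\phi_*.
\end{equation}
For $q=2$ it holds with $\kappa=1$. The next lemma uses the sign argument of Di Blasio \cite{DB}. We arrange the difference so that $f$ always supplies the slower particle. Then only its $m$th moment enters.

\begin{lemma}\label{lem:difference}
Let $f,\bar f\ge0$ be functions of $v$ with $|f|_m\le R$, $|\bar f|_{q+\gamma}\le R'$, and $\int Bff_*\phi<\infty$. Then $g=f-\bar f$ satisfies
\[
\int\operatorname{sgn}(g)\bigl(Q(f)-Q(\bar f)\bigr)\phi\,dv\le-(1-\kappa)\int\nu[f\wedge\bar f]\,|g|\phi\,dv+C_{\kappa,R'}|g|_{q+\gamma-m}.
\]
This also holds for $q=2$ and $\kappa=1$.
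\end{lemma}
\begin{proof}
Set $P(v,v_*)=f_*\mathbf 1_{|v_*|<|v|}+\bar f_*\mathbf 1_{|v_*|>|v|}$. Then $ff_*-\bar f\bar f_*=gP(v,v_*)+g_*P(v_*,v)$ almost everywhere. By the collision symmetries, the left side of the inequality equals
\[
\int BgP\,\Delta(\phi\operatorname{sgn}g)\le\int B|g|P\,(\phi'+\phi_*'+\phi_*-\phi).
\]
Now apply \eqref{eq:Povzner}. In the negative term use $P\ge(f\wedge\bar f)_*$. In the positive term use $\int|v-v_*|^\gamma P\phi_*\,dv_*\le2R\jb v^{q+\gamma-m}+R'\jb v^\gamma$.
\end{proof}

We also need to truncate the linear gain. Write $\bar K_M=K_L^\flat+K_L^\sharp$, where $K_L^\flat$ keeps the part of the kernel on $\{|v|,|w|\le L,\ |v-w|\ge1/L\}$. This part is bounded, by \eqref{eq:Grad}. Let $\mathsf k_L^\sharp$ be the kernel of the remainder $K_L^\sharp$.

\begin{lemma}\label{lem:kernel}
We have $\int\mathsf k_L^\sharp(v,w)\phi(v)\,dv\le\kappa\nu_M(w)\phi(w)+C_\kappa\jb w^\gamma$. As $L\to\infty$, this integral tends to zero locally uniformly in $w$. The norms of $K_L^\sharp$ on $L^2(M^{-1}dv)$ and from $L^1(\phi\,dv)$ to $L^1(dv)$ also tend to zero.
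\end{lemma}
\begin{proof}
The transpose of $\bar K_M$ is $\psi\mapsto\int BM_*(\psi'+\psi_*'+\psi_*)$, so \eqref{eq:Povzner} gives the first bound. The pointwise bound in \eqref{eq:Grad} gives the local convergence. Both parts of \eqref{eq:Grad} and Schur's test give the $L^2$ statement. For the last statement, use the local convergence for bounded $w$, and $\int\mathsf k_L^\sharp\,dv\le3\nu_M(w)=o(\phi(w))$ for large $w$.
\end{proof}

\subsection{Large values of the density}
For fixed $\sigma$, the map $u\mapsto\frac12(u+|u|\sigma)$ is injective off a half-line and has Jacobian $\frac18(1+\sigma\cdot u/|u|)$. Hence $v\mapsto v'$ and $v_*\mapsto v'$ are injective off null sets, with Jacobians $\frac18(1+\cos\theta)$ and $\frac18(1-\cos\theta)$. As in the cancellation lemma of \cite{ADVW}, the first change of variables gives
\begin{equation}\label{eq:regular}
\int_{\cos\theta\ge0}|v-v_*|^\gamma f'g_*\,dv\,dv_*d\sigma\le C|f|_\gamma|g|_\gamma\qquad(f,g\ge0).
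\end{equation}
Fix $\Theta\ge1$ with $M\le\Theta$ for all $M\in\Mf$. We measure the entropy above this height by
\[
\ell(a)=\log_+(a/\Theta),\qquad\Phi(a)=\int_0^a\ell,\qquad\ell_n=\ell\wedge n,\qquad\Phi_n(a)=\int_0^a\ell_n .
\]
Collisions with the background $f\wedge M$ damp this entropy. Its production is bounded by a weighted $L^1$ distance to $M$.

\begin{lemma}\label{lem:tall}
If $f=f(v)\ge0$ and $|f|_m\le R$, then, uniformly in $n$,
\[
\int Q(f)\ell_n(f)\,dv\le-\int\nu[f\wedge M]\,\Phi_n(f)\,dv+C|f-M|_\gamma.
\]
\end{lemma}
\begin{proof}
Replacing $b(y)$ by $(b(y)+b(-y))\mathbf 1_{y\ge0}$ changes neither $Q(f)$ nor $b_0$. So we may assume $\cos\theta\ge0$. Put $e=f\wedge M$ and $s=(f-\Theta)_+\le|f-M|$. Since $y\,\frac d{dy}\ell_n(y)\le\mathbf 1_{y>\Theta}$, we have $f\,(\ell_n(f')-\ell_n(f))_+\le s'$. Split $ff_*$ into the nonnegative terms $ff_*-se_*$ and $se_*$. This gives
\[
\int Q(f)\ell_n(f)=\int Bff_*\bigl(\ell_n(f')-\ell_n(f)\bigr)\le\int Bs'f_*+\int BsM_*\log_+f'-\int\nu[e]\,s\,\ell_n(f).
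\]
The first term is at most $C|s|_\gamma$, by \eqref{eq:regular}. For the second, let $J=\frac18(1-\cos\theta)$ and use $\log_+f'\le Jf'+\log(1/J)$. For fixed $v$ and $\sigma$ we have $\int Jf'\,dv_*\le|f|_0\le R$, and $\log(1/J)$ is integrable on $\Sb^2$. Thus $\int BM_*\log_+f'\,dv_*d\sigma\le C\jb v^\gamma$, and the second term is also at most $C|s|_\gamma$. Finally, $s\,\ell_n(f)\ge\Phi_n(f)$.
\end{proof}

\subsection{The source term}
If $f$ solves the Boltzmann equation, then $g=f-M$ satisfies
\begin{equation}\label{eq:source}
(\Tr+\nu[f])g=S,\qquad S=Q^+(g,f)+Q^+(M,g)-M\nu[g].
\end{equation}
We measure the perturbation by
\[
N=\|g\|_q+\int\Phi(f)\,dx\,dv .
\]
Up to an error that is small relative to $N$, the source does not concentrate in velocity.

\begin{lemma}\label{lem:source}
For every $\delta>0$ there is $L$ such that, whenever $f=f(x,v)\ge0$ and $|f|_m\le R$,
\[
|S(x,v)|\le L\,|g|_\gamma(x)\,\mathbf 1_{|v|\le L}+r(x,v),\qquad\|r\|_0\le\delta N.
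\]
\end{lemma}
\begin{proof}
We have $|S|\le Q^+(|g|,f)+\bar K_M|g|$ and $|g|_\gamma\le C$. Put
\[
f_{\rm fast}=f\mathbf 1_{|v|>L_1}\le(M+|g|)\mathbf 1_{|v|>L_1},\qquad f_{\rm tall}=f\mathbf 1_{|v|\le L_1,\ f>L_2}.
\]
The ratio $\Phi(a)/a$ increases to infinity. So \eqref{eq:bilinear} gives
\[
\|Q^+(|g|,f_{\rm fast})\|_0\le CL_1^{\gamma-q}\|g\|_q,\qquad\|Q^+(|g|,f_{\rm tall})\|_0\le C\jb{L_1}^\gamma\frac{L_2}{\Phi(L_2)}\int\Phi(f).
\]
Choose $L_1$ and then $L_2$ so that both are at most $\delta N/3$. The rest of $f$ is at most $C_\delta M$, so the rest of the bound on $|S|$ is at most $(C_\delta+1)\bar K_M|g|$. By Lemma~\ref{lem:kernel}, its $K_{L_3}^\sharp$ part has norm at most $\delta N/3$ for large $L_3$. Its $K_{L_3}^\flat$ part has the required pointwise bound.
\end{proof}

\subsection{The gain term in Sobolev norms}
The last estimate is needed only for Theorems~\ref{thm:activity} and~\ref{thm:existence}. For a derivative $\psi$ of $\mu^{1/2}$, set $\Gamma_\psi^+(u,w)=\int B\psi_*u'w_*'\,dv_*d\sigma$. We omit the subscript when $\psi=\mu^{1/2}$. Then
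\[
Ku=\Gamma^+(\mu^{1/2},u)+\Gamma^+(u,\mu^{1/2})-\mu^{1/2}\nu[\mu^{1/2}u].
\]
By translation invariance, velocity derivatives of $\Gamma_\psi^+(u,w)$ obey the Leibniz rule in $(\psi,u,w)$.

\begin{lemma}\label{lem:gain}
For functions of $v$,
\[
\|\Gamma_\psi^+(u,w)\|_{L^2}\le C\|u\|_{L^2}\|w\|_{L^2},\qquad
\|\Gamma_\psi^+(u,w)\|_{L^2(\nu^{-1})}\le C\|\jb v^{-1/4}u\|_{L^2}\|\jb v^{-1/4}w\|_{L^2}.
\]
Consequently $K$ and the bilinear map $\Gamma^+$ are bounded on $H^2(\Omega)$.
\end{lemma}
\begin{proof}
Let $s\in\{0,-\gamma\}$ and $W=(1+|v|^2+|v_*|^2)^{1/2}$. Cauchy--Schwarz and the pre/post-collisional change of variables give
\[
\int\jb v^s|\Gamma_\psi^+(u,w)|^2dv\le C\int u^2w_*^2\,W^{s+2\gamma}\Bigl(\int|\psi(v_*')|\,d\sigma\Bigr)dv\,dv_*.
\]
The point $v_*'$ runs over a sphere of diameter $|v-v_*|$, and the surface integral of a Gaussian over any sphere is uniformly bounded. Since $W\le C\jb{v_*'}\jb{v-v_*}$, the inner integral is at most $CW^{-2}$. Now use $W^{2\gamma-2}\le1$ and $W^{\gamma-2}\le\jb v^{-1/2}\jb{v_*}^{-1/2}$. The $H^2$ bounds follow from the Leibniz rule and the embeddings $H_x^2\subset L_x^\infty$ and $H_x^1\subset L_x^4$ for $L_v^2$-valued functions.
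\end{proof}

\section{Relaxation of a single branch}\label{sec:branch}
In this section $f$ is an $(m,R)$-branch satisfying \eqref{eq:branchdata}, and constants are uniform over all such branches. We use two classical compactness theorems on a bounded time interval $I$.

\begin{itemize}
\item \emph{Velocity averaging} \cite{GLPS,DL}. If $u_n$ and $\Tr u_n$ are weakly relatively compact in $L^1(I\times\Omega)$, then $\int u_n\psi\,dv$ is relatively compact in $L^1$ for every bounded $\psi(v)$. If they are bounded in $L^2_{\rm loc}$, the same holds in $L^2_{\rm loc}$ for $\psi\in C_c^\infty$.
\item \emph{Compactness of the gain term} \cite{DL,Lions}. Let $f^n\ge0$ be Boltzmann solutions with uniformly bounded mass, energy, entropy, and time-integrated entropy dissipation. If $f^n\rightharpoonup f$ in $L^1(I\times\Omega)$, then $\nu[f^n]\to\nu[f]$ and $Q^+(f^n,f^n)\to Q^+(f,f)$ locally in measure.
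\end{itemize}

We also use the dispersion estimate, obtained by substituting $y=\tau v$:
\begin{equation}\label{eq:dispersion}
\sup_x\int|a(x-\tau v)|e^{-c|v|^2}dv\le C(1+\tau^{-3})\|a\|_{L^1(\T^3)}.
\end{equation}

\subsection{Entropy dissipation and the background}
Let $D=\frac14\int B(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}$, integrated over $x,v,v_*,\sigma$. The following facts are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:rough}
We have $\int_0^T\!\int Bff_*\phi<\infty$. For $0\le s\le t\le T$,
\[
\int f(t)\log f(t)+\int_s^tD\le\int f(s)\log f(s).
\]
\end{lemma}

The energy bounds the negative part of the entropy. Hence $\int_0^TD\le C$ and $\int\Phi(f(t))\le C$. Also $M_f\in\Mf$, because Maxwellians minimize entropy. The bound on $\int D$ forces $f$ to be near some Maxwellian most of the time, by a uniform version of the argument of \cite{Des,Lions}.

\begin{lemma}\label{lem:window}
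Let $L,\varepsilon>0$. For all $t\in[0,T]$ outside a set of measure at most $C_{L,\varepsilon}$, we have $t\ge L$, and there is $M\in\Mf$ with $\sup_{t-L\le s\le t}\|f(s)-M\|_0\le\varepsilon$.
\end{lemma}
\begin{proof}
The times with $t<n$ or $\int_{t-n}^tD>1/n$ have measure at most $Cn^2$. It suffices to show that, for some $n$, the conclusion holds at all other times. If not, time translation gives solutions $f^n$ on $[-n,0]$, with total dissipation at most $1/n$, for which it fails at $t=0$.

Along a subsequence, $f^n\rightharpoonup f$ in $L^1$ on bounded intervals. By Cauchy--Schwarz, $\|Q(f^n)\|_0\le CD(f^n)^{1/2}$, so $Q(f^n)\to0$ in $L^1$ on bounded intervals. Compactness of the gain term shows that $f^n=(Q^+(f^n,f^n)-Q(f^n))/\nu[f^n]$ converges locally in measure where $\nu[f]>0$. Elsewhere $f=0$, and there weak convergence of nonnegative functions is strong. Hence $f^n\to f$ in $L^1$. Since $\Tr f^n\to0$ in $L^1$, the convergence is locally uniform in time, and $f(t,x,v)=f(0,x-tv,v)$.

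By Fatou's lemma, $f'f_*'=ff_*$ a.e.\ for $\cos\theta$ in an open interval. For fixed $v+v_*$ and $|v-v_*|$, the function $\sigma\mapsto f'f_*'$ is then a.e.\ constant on each of a family of open bands that cover $\Sb^2$. It is therefore a.e.\ constant. So $f(t,x,\cdot)$ is a Gaussian of Maxwellian form, or zero, for a.e.\ $(t,x)$ \cite[Chapter~3]{CIP}.

Let $M=M_{f(0)}$, which lies in $\Mf$ by lower semicontinuity. Approximate $f(0)$ in $\|\cdot\|_2$ by trigonometric polynomials in $x$. The Riemann--Lebesgue lemma shows that the local mass, momentum, and energy of $f(t)$ converge in $L^1_x$ to those of $M$ as $t\to-\infty$. These moments determine $f(t,x,\cdot)$, and $|f|_0\le R$. Thus $\|f(t)-M\|_0\to0$ along a sequence of times. Free transport preserves this distance, so $f=M$. This contradicts the choice of $f^n$.
\end{proof}

Closeness in $L^1$ over a long interval implies a one-sided bound at every position. Related lower bounds for bounded solutions appear in \cite{DHWY,HJKLP}.

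\begin{lemma}\label{lem:filling}
For every $\delta>0$ there are $L,\varepsilon>0$ such that, for $M\in\Mf$ and $t\ge L$,
\[
\sup_{t-L\le s\le t}\|f(s)-M\|_0\le\varepsilon\quad\Longrightarrow\quad|(M-f(t))_+|_1\le\delta\ \text{ for a.e.\ }x.
\]
\end{lemma}
\begin{proof}
Put $g=f-M$, $d=(M-f)_+\le M$, and $a=|g|_\gamma\le C$. We have $f'f_*'\ge M'M_*'-d'M_*'-M'd_*'$. Therefore
\[
(\Tr+\nu_M)d\le Q^+(d,M)+Q^+(M,d)+M\nu[|g|].
\]
Since $M^{-1/2}d\le d^{1/2}$, the two gain terms together are at most $M^{1/2}\|\mathsf k(v,\cdot)\|_{L^{4/3}}\|d^{1/2}\|_{L_v^4}$. By \eqref{eq:Grad}, the whole right side is at most $CM^{1/2}a^{1/4}$. Apply Duhamel's formula from time $t-L$ and integrate against $\jb v$. Use \eqref{eq:dispersion} for flight times above $\tau_0<1$, and $a\le C$ for shorter ones. This gives
\[
|d(t)|_1\le Ce^{-cL}+C\tau_0+C\tau_0^{-3}L\sup_s\|g(s)\|_\gamma^{1/4}.
\]
As $\|g\|_\gamma^2\le\|g\|_0\|g\|_2\le C\varepsilon$, it remains to choose $L$, $\tau_0$, and then $\varepsilon$.
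\end{proof}

\subsection{Uniform convergence without a rate}
From now on $g=f-M$ with $M=M_f$. By Lemmas~\ref{lem:rough} and~\ref{lem:difference}, $\|g\|_q$ is absolutely continuous and
\begin{equation}\label{eq:Y}
\frac d{dt}\|g\|_q\le-(1-\kappa)\int\nu[f\wedge M]\,|g|\phi+C_\kappa\|g\|_{q+\gamma-m}.
\end{equation}
If $\nu[f\wedge M]\ge\alpha>0$ on $[s,t]$, then Lemma~\ref{lem:tall} and monotone convergence give
\begin{equation}\label{eq:Z}
\int\Phi(f(t))\le e^{-\alpha(t-s)}\int\Phi(f(s))+C\int_s^te^{-\alpha(t-\tau)}\|g(\tau)\|_\gamma\,d\tau.
\end{equation}
Finally, $f\log(f/M)-f+M$ is at most $|g|$ where $f\le M$. Elsewhere it is at most $\Phi(f)+g\log(\Theta/M)$. Thus
\begin{equation}\label{eq:Ent}
\Ent(f\mid M)\le\int\Phi(f)+C\|g\|_2\le CN.
\end{equation}

\begin{proposition}\label{prop:uniform}
We have $N(t)\le C$. For every $\delta>0$ there is $T_\delta$ such that $\|g(t)\|_2\le\delta$ and $\nu[f(t)\wedge M]\ge(1-\delta)\nu_M$ a.e., whenever $T_\delta\le t\le T$.
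\end{proposition}
\begin{proof}
We have $\nu[\widetilde M\wedge M]\ge c\jb v^\gamma$ uniformly in $\widetilde M,M\in\Mf$. By Lemmas~\ref{lem:window} and~\ref{lem:filling}, $\nu[f\wedge M]\ge\frac c2\jb v^\gamma$ outside a set of times of bounded measure. Off that set, \eqref{eq:Y} and $m>0$ give $\frac d{dt}\|g\|_q\le-c'\|g\|_q+C$. On that set, $m\ge\gamma$ gives $\frac d{dt}\|g\|_q\le C\|g\|_q$. Gronwall's inequality yields $\|g\|_q\le C$, and so $N\le C$.

By interpolation, the Maxwellian in Lemma~\ref{lem:window} is now within $C\varepsilon^{1-2/q}$ of $f(s)$ in $\|\cdot\|_2$. Its momentum and energy are therefore close to those of $M$. Hence that lemma holds with $M=M_f$ and with the norm $\|\cdot\|_2$.

Apply it with a long window and a small $\varepsilon$. By Lemma~\ref{lem:filling}, $\nu[f\wedge M]\ge\frac12\nu_M$ on the second half of the window. Then \eqref{eq:Z} and \eqref{eq:Ent} make $\Ent(f(t)\mid M)$ as small as we wish at some time $t\le C_{L,\varepsilon}+1$. The quantity $\Ent(f\mid M)=\int f\log f-\int M\log M$ is nonincreasing. Pinsker's inequality and interpolation give the bound on $\|g\|_2$ at all later times. Lemma~\ref{lem:filling} then gives the bound on $\nu[f\wedge M]$.
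\end{proof}

\subsection{Ancient solutions of the linearized equation}
The rate $\omega(M)$ is defined in a Gaussian $L^2$ space, while our limits will lie only in a polynomial $L^1$ space. The next lemma connects the two by a splitting in the spirit of \cite{GMM}.

\begin{lemma}\label{lem:Liouville}
Let $0<\alpha<\omega_q(M)$. Suppose that $(\Tr+\nu_M)G=K_MG$ on $(-\infty,0)\times\Omega$, that $G(t)$ has zero total mass, momentum, and energy, and that $\int_{-\infty}^0e^{\alpha t}\|G(t)\|_{q+\gamma}\,dt<\infty$. Then $G=0$.
\end{lemma}
\begin{proof}
Put $W(v)=\int_{-\infty}^0\int e^{\alpha t}|G|\,dx\,dt$. Multiply $(\Tr+\nu_M)|G|\le\bar K_M|G|$ by $e^{\alpha t}$ and integrate in $t$ and $x$. The boundary term at $-\infty$ vanishes along a sequence, so $(\nu_M-\alpha)W\le\bar K_MW$. That is,
\[
W\le W_0+PW,\qquad W_0=(\nu_M-\alpha)^{-1}K_L^\flat W,\qquad P=(\nu_M-\alpha)^{-1}K_L^\sharp.
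\]
Choose $\kappa\in(\kappa_q,1)$ with $\alpha<(1-\kappa)\lim_{|v|\to\infty}\nu_M$. By Lemma~\ref{lem:kernel}, for large $L$ the positive operator $P$ has norm less than one on both $L^1((\nu_M-\alpha)\phi\,dv)$ and $L^2(M^{-1}dv)$. The first space contains $W$, so $W\le\sum_{j\ge0}P^jW_0$. Since $W_0$ is bounded and compactly supported, $W\in L^2(M^{-1}dv)$.

Let $G_\varepsilon$ be a mollification of $G$ in $(t,x)$ that uses only earlier times. It solves the same equation, has the same zero moments, and satisfies $|G_\varepsilon|\le C_\varepsilon e^{-\alpha t}W(v)$. It is therefore an orbit of the $L^2(M^{-1})$ semigroup. For $\alpha<\alpha'<\omega(M)$ and $s<t$, its norm at time $t$ is at most $Ce^{-\alpha'(t-s)}e^{-\alpha s}$. Letting $s\to-\infty$ gives $G_\varepsilon=0$.
\end{proof}

\subsection{The exponential rate}
\begin{proof}[Proof of Theorem~\ref{thm:branch}]
By \eqref{eq:Ent}, it suffices to bound $e^{\eta t}N(t)$. Suppose that one of the two assertions fails. Then there are branches $f^n$ with $M_n:=M_{f^n}\to M$, and rates $0<\eta_n\le\eta<\omega_q(M)$, such that $\sup_te^{\eta_nt}N_n(t)\to\infty$. For the first assertion we take $\eta_n\to0$, and for the second we take $\eta_n=\eta$.

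Choose $t_n$ at which $e^{\eta_nt}N_n(t)$ exceeds half of its supremum. Since $N_n\le C$, we have $t_n\to\infty$. Translate $t_n$ to $0$, and set $g^n=f^n-M_n$ and $G^n=g^n/N_n(0)$. Then
\begin{equation}\label{eq:backward}
\|G^n(t)\|_q\le\frac{N_n(t)}{N_n(0)}\le2e^{\eta|t|},\qquad-t_n\le t\le0.
\end{equation}
Fix $\eta<\alpha<\omega_q(M)$, and choose $\kappa$ as in the proof of Lemma~\ref{lem:Liouville}. By Proposition~\ref{prop:uniform}, $\nu[f^n\wedge M_n]\ge(1-o(1))\nu_M\ge\alpha$ on any fixed interval $[-\tau,0]$ for large $n$. On this interval, \eqref{eq:Y} gives
\begin{equation}\label{eq:tail}
\frac d{dt}\|G^n\|_q+\alpha\|G^n\|_q+c\|G^n\|_{q+\gamma}\le C\|G^n\|_0,
\end{equation}
with $c,C$ independent of $n$ and $\tau$. Combining this with \eqref{eq:Z} and \eqref{eq:backward}, we obtain
\begin{equation}\label{eq:contradiction}
1\le2e^{-(\alpha-\eta)\tau}+C\int_{-\tau}^0\|G^n\|_\gamma\,dt.
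\end{equation}
We show that the integral tends to zero for every $\tau$. For large $\tau$ this contradicts \eqref{eq:contradiction}.

\emph{Step 1: uniform integrability.} We transfer integrability from $v$ to $x$ by dispersion, an idea of Golse and Saint-Raymond \cite{GSR}. Put $\rho_n=|G^n|_\gamma$, and fix $\tau$ and $\delta>0$. For $t\in[-\tau,0]$, apply Duhamel's formula to \eqref{eq:source} from time $t-\tau_1$. Since $\nu[f^n]\ge\alpha>\eta$, the initial term contributes at most $\delta$ to $\|G^n(t)\|_0$ when $\tau_1$ is large. Next apply Lemma~\ref{lem:source}, with its parameter so small that the remainder contributes at most $\delta$. Finally discard flight times below a small $\tau_0$, at a cost of at most $\delta$. All three choices are uniform, by \eqref{eq:backward}. For large $n$ we get
\begin{equation}\label{eq:UI}
|G^n(t,x,v)|\le L\mathbf 1_{|v|\le L}\int_{\tau_0}^{\tau_1}\rho_n(t-s,x-sv)\,ds+r_n(t,x,v),\qquad\|r_n(t)\|_0\le3\delta.
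\end{equation}
By \eqref{eq:dispersion}, the velocity integral of the first term is bounded uniformly in $n,t,x$. Thus $|G^n|_0$ is uniformly integrable on $[-\tau,0]\times\T^3$ for every $\tau$. The moment bound \eqref{eq:backward} extends this to $\rho_n$.

The first term in \eqref{eq:UI} is an integral of measure-preserving shifts of $\rho_n$ with bounded velocity support. So it is uniformly integrable in $(t,x,v)$, and hence so is $G^n$. By the Dunford--Pettis theorem and \eqref{eq:backward}, a subsequence converges weakly to some $G$ in $L^1([-\tau,0]\times\Omega;\jb v^2)$ for every $\tau$.

\emph{Step 2: the weak limit vanishes.} By \eqref{eq:bilinear},
\begin{equation}\label{eq:almostlinear}
(\Tr+\nu_M)G^n=K_MG^n+E_n,\qquad|E_n|_0\le C\bigl(|g^n|_\gamma+|M_n-M|_\gamma\bigr)\rho_n.
\end{equation}
The bracket is bounded, and it tends to zero in measure by Proposition~\ref{prop:uniform}. Since $\rho_n$ is uniformly integrable, $E_n\to0$ in $L^1$ on bounded intervals. So $G$ solves the linearized equation, with zero total mass, momentum, and energy. Integrating \eqref{eq:tail} gives $\int_{t-1}^t\|G\|_{q+\gamma}\le Ce^{\eta|t|}$. Lemma~\ref{lem:Liouville} shows that $G=0$.

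\emph{Step 3: strong convergence.} By \eqref{eq:almostlinear}, $\Tr G^n$ is weakly relatively compact. Hence all velocity averages of $G^n$ tend to zero in $L^1$. Truncate the kernel of $K_M$ as in Lemma~\ref{lem:kernel}. The bounded part is a velocity average for each fixed $v$, and the remainder is uniformly small by \eqref{eq:backward}. Dominated convergence in $v$ gives $K_MG^n\to0$ in $L^1$ on bounded intervals. Duhamel's formula for \eqref{eq:almostlinear} now yields
\[
\limsup_n\|G^n(t)\|_0\le2e^{\eta|t|}e^{-(\alpha-\eta)s}\qquad\text{for every }s>0.
\]
Thus $\|G^n(t)\|_0\to0$. Interpolation with \eqref{eq:backward} and dominated convergence give $\int_{-\tau}^0\|G^n\|_\gamma\,dt\to0$.
\end{proof}

\section{Superposition and theorem proofs}\label{sec:proofs}

\subsection{From branches to the hierarchy}
The Hewitt--Savage theorem represents $F(t)$ separately at each time. To join these representations we use a superposition principle, as Ammari, Liard, and Rouffort \cite{ALR} do for Gross--Pitaevskii hierarchies. We need the following version, due to Ambrosio and Trevisan \cite[Theorem~7.1]{AT}. Suppose a narrowly continuous curve of probability measures on $\R^{\mathbb N}$ solves the continuity equation against smooth cylindrical functions, for a Borel vector field with integrable components. Then it is the family of time marginals of a law on integral curves of that field.

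\begin{proposition}\label{prop:superposition}
Let $F$ be an $(m,R)$-solution satisfying \eqref{eq:initial}. There is a probability law $\Lambda$ on $(m,R)$-branches such that $f_k(t)=\int f(t)^{\otimes k}\,d\Lambda$ for all $k$ and $t$.
\end{proposition}
\begin{proof}
The mixing laws $\pi_t$ live on the compact set $\mathcal K$. Their moments are continuous in $t$, so they are narrowly continuous. Choose $(\varphi_i)\subset C_c^\infty(\Omega)$ dense in $C_c^1(\Omega)$, and embed $\mathcal K$ in $\R^{\mathbb N}$ by the coordinates $\jb{\varphi_i,f}$. Define the field
\[
c_i(f)=\jb{v\cdot\nabla_x\varphi_i,f}+\jb{\varphi_i,Q(f)},
\]
whose components are bounded and Borel. Test \eqref{eq:BH} against $\varphi_{i_1}\otimes\dots\otimes\varphi_{i_k}$ and use \eqref{eq:trace}. This is the continuity equation for $\pi_t$ against polynomials. It extends to smooth cylindrical functions by $C^1$ approximation on compact sets. Superposition gives a law $\Lambda$ on continuous curves in $\mathcal K$ that solve $\Tr f=Q(f)$ as measures.

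We check that almost every curve is a branch. Its initial value has a density, by Lemma~\ref{lem:support}. The Jacobians computed before \eqref{eq:regular} are positive a.e., so $Q^+$ is absolutely continuous when either argument is. Let $f^s$ be the singular part of $f$. Duhamel's formula and $|v-v_*|^\gamma\le\jb v^\gamma+\jb{v_*}^\gamma$ give
\[
f^s(t)(\Omega)\le\int_0^tQ^+(f^s,f^s)(\Omega)\,d\tau\le2b_0R\int_0^tf^s(\tau)(\Omega)\,d\tau.
\]
Hence $f^s=0$ and $f\in C([0,T];L^1)$.

For the energy we follow Lu \cite{Lu}. By Tonelli's theorem, $\int_0^T\|f\|_2\,dt<\infty$ almost surely. For $\psi_n=\jb v^2\wedge n$ we have $\Delta\psi_n\to0$ and $\Delta\psi_n\ge-\min(\jb v,\jb{v_*})^2$. The integral of this minimum against $Bff_*$ is at most $CR\|f\|_2$. By Fatou's lemma, $\|f(t)\|_2$ is nondecreasing. Its mean at time $T$ does not exceed its mean at time $0$, so it is almost surely constant.
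\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:support}, almost every branch satisfies \eqref{eq:branchdata} with a constant depending only on $p$ and $R$. Theorem~\ref{thm:branch} therefore applies with common constants. We have $\|f^{\otimes k}-M^{\otimes k}\|_{L^1}\le k\|f-M\|_0$. Relative entropy is jointly convex, and additive on products. Averaging over $\Lambda$ proves \eqref{eq:main} and (a). Part (b) follows from $\|g_k\|_{L^1}\le\int\|f-\mu\|_0^k\,d\Lambda$.

For (c), let $f$ be a branch of $F$, and let $\bar f$ be a $(2+\gamma,R')$-branch with the same initial value. Lemma~\ref{lem:difference} with $q=2$, justified by Lemma~\ref{lem:rough}, gives
\begin{equation}\label{eq:unique}
\frac d{dt}\|f-\bar f\|_2\le C\|f-\bar f\|_2.
\end{equation}
So $f=\bar f$. The two path laws have the same initial marginal $\pi_0$. Conditioned on the initial value, they are therefore the same Dirac mass.
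\end{proof}

\subsection{Existence below the threshold}
We first solve one level with a prescribed force. The required smooth approximation comes from a core property of $A$.

\begin{lemma}\label{lem:level}
For $u_0\in\Hc_k$ and $\mathsf F\in L^2(0,T;\Dc_k^*)$, there is a unique strong solution of $\partial_tu=A^ku+\mathsf F$ with $u(0)=u_0$. It satisfies
\begin{equation}\label{eq:level}
\|u(t)\|_{\Hc_k}^2+\lambda\int_0^t\|u\|_{\Dc_k}^2\le\|u_0\|_{\Hc_k}^2+\lambda^{-1}\int_0^t\|\mathsf F\|_{\Dc_k^*}^2 .
\end{equation}
If $\mathsf F=\Gamma^{k+1}G$ with $G\in L^2(0,T;\Dc_{k+1})$, the equation also holds in distributions.
\end{lemma}
\begin{proof}
By \eqref{eq:Miller}, the estimate holds for core curves, and hence for strong solutions. It gives uniqueness, and it shows that the set of solvable pairs $(u_0,\mathsf F)$ is closed. We show that this set is dense.

The formula $u\mapsto e^{-t\nu(v)}u(x-tv,v)$ defines a strongly continuous semigroup on $H^2(\Omega)$, because all derivatives of $\nu$ of positive order are bounded. It preserves the Schwartz class, which is therefore a core for its generator. Adding the bounded operator $K$ (Lemma~\ref{lem:gain}) keeps this core, and $A$ commutes with $\Pi$. So $A$ generates a semigroup on $\Hc$ with core $\mathscr C_1$. The algebraic tensor power of its domain is dense and invariant under the tensor semigroup. It follows that $\mathscr C_k$ is a core for the generator $A^k$ on $\Hc_k$.

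Take $u_0\in D(A^k)$ and $\mathsf F\in C^1([0,T];\Hc_k)$. Such pairs are dense. Duhamel's formula gives a solution in $C^1([0,T];\Hc_k)\cap C([0,T];D(A^k))$. Its Bernstein polynomials in time converge in both norms, and their coefficients can be approximated from $\mathscr C_k$ in the graph norm. Hence the solution is strong.

For the last claim, write $\jb{u,w}_\Hc=\jb{Pu,w}_{L^2}$, where $P$ has constant coefficients and symbol comparable to that of $(1-\Delta_{x,v})^2$. For $\varphi\in C_c^\infty$, the vector $r_\varphi$ of Lemma~\ref{lem:support} equals $P^{-1}(\varphi-\psi)$ for some $\psi$ in the range of $\Pi$. Thus $r_\varphi\in\mathscr C_1$. Pair the approximate equations with the symmetrization of $r_{\varphi_1}\otimes\dots\otimes r_{\varphi_k}$. On $\Hc_k$ this is the $L^2$ pairing with $\varphi_1\otimes\dots\otimes\varphi_k$. The same holds on $\Gamma^{k+1}G$, first for $G\in\mathscr C_{k+1}$ and then by continuity. Passing to the limit gives the distributional equation.
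\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Given $G=(G_k)\in L^2(0,T;\widetilde\X_z)$, solve each level with initial value $h_k(0)$ and force $\Gamma^{k+1}G_{k+1}$. Multiply \eqref{eq:level} by $z^{-2k}$, sum, and use \eqref{eq:Miller}. The resulting sequence $H$ satisfies
\[
\Ec_z(H(t))^2+\lambda\int_0^t\|H\|_{\widetilde\X_z}^2\le\Ec_z(H(0))^2+\lambda\Bigl(\frac z{z_*}\Bigr)^2\int_0^t\|G\|_{\widetilde\X_z}^2 .
\]
So the affine map $G\mapsto H$ is a contraction of $L^2(0,T;\widetilde\X_z)$. Its fixed point is an $\X_z$-solution. By the uniqueness that follows from \eqref{eq:MillerDecay}, the solutions for different $T$ agree.

To prove admissibility, first take $h_k(0)=u^{\otimes k}$ with $\|u\|_\Hc<z$. At level one, let $w_1$ be the unforced solution with initial value $u$. For $n\ge2$, let $w_n$ have initial value zero and force $\Gamma^2\sum_{i+j=n}w_i\otimes w_j$. The product rule, applied to the approximating curves, shows that
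\[
H^{(n)}=\Bigl(\sum_{n_1+\dots+n_k=n}w_{n_1}\otimes\dots\otimes w_{n_k}\Bigr)_{k\ge1}
\]
is an $\X_z$-solution. Its initial value is $u^{\otimes n}$ at level $n$ and zero elsewhere. By \eqref{eq:MillerDecay}, $H=\sum_nH^{(n)}$ and $\|w_n\|_\Hc\le z(\|u\|_\Hc/z)^n$. Hence $h_k=h^{\otimes k}$ with $h=\sum_nw_n$, and $f=\mu+\mu^{1/2}h$ solves the Boltzmann equation. Take $k$th roots in \eqref{eq:MillerDecay}, let $k\to\infty$, and then let $z\downarrow\|u\|_\Hc$. We obtain
\begin{equation}\label{eq:small}
\|h(t)\|_\Hc\le\|u\|_\Hc\exp\bigl(-c_0\lambda(1-\|u\|_\Hc/z_*)t\bigr).
\end{equation}
By Sobolev embedding in $x$, every local moment $|f|_s$ is bounded. The negative part of $f$ satisfies
\[
\Tr f_-\le Q^+(f_+,f_-)+Q^+(f_-,f_+)-\nu[f_+]f_-+\nu[f_-]f_-.
\]
Integrate against $\jb v^2$ and use $\Delta\jb v^2=0$. This gives $\frac d{dt}\|f_-\|_2\le C\sup_x|f|_3\,\|f_-\|_2$. So $f\ge0$ if $f(0)\ge0$, and $f$ is then a $(3,R')$-branch for some $R'$.

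Now let $H(0)\in\X_z$ come from an admissible hierarchy, and choose $z<z'<z_*$. By Lemma~\ref{lem:support}, $H(0)=\int(u^{\otimes k})_k\,d\pi_0$ as a Bochner integral in $\X_{z'}$, where $\mu+\mu^{1/2}u\in\mathcal B_z$. The solution operator on $\X_{z'}$ is bounded and linear, and it extends the one on $\X_z$. Therefore $f_k(t)=\int f(t)^{\otimes k}\,d\pi_0$, which is admissible.
\end{proof}

\subsection{Sobolev decay at arbitrary activity}
It remains to show that a branch confined to a large ball of $\Hc$ enters a small one in a uniform time.

\begin{lemma}\label{lem:entry}
For $z,\varepsilon>0$ there is $T_{z,\varepsilon}$ such that every branch $f=\mu+\mu^{1/2}h$ with values in $\mathcal B_z$ satisfies $\|h(t)\|_\Hc\le\varepsilon$ for $T_{z,\varepsilon}\le t\le T$.
\end{lemma}
\begin{proof}
On $\mathcal B_z$, all local moments and the $L^2$ norm of $f$ are bounded in terms of $z$, and $M_f=\mu$. So Proposition~\ref{prop:uniform} applies. Take any sequence of such branches and times $t_n\to\infty$, and translate $t_n$ to $0$. We must show that $h^n(0)\to0$ in $H^2$. Fix $\tau>0$. On $[-\tau,0]$ we have $h^n(t)\rightharpoonup0$ in $H^2$, and $\nu[f^n]\ge\nu/2$ for large $n$. Equation \eqref{eq:source} reads
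\[
(\Tr+\nu[f^n])h^n=J^n,\qquad J^n=Kh^n+\Gamma^+(h^n,h^n).
\]

\emph{Step 1: $J^n\to0$ in $L^2(-\tau,0;H^2(\nu^{-1}))$.} Let $\partial$ denote a first derivative in $x$ or $v$. By Rellich's theorem and interpolation in $x$, for each $t$,
\[
\jb v^{-1/4}h^n\to0\ \text{ in }L_x^\infty L_v^2,\qquad\jb v^{-1/4}\partial h^n\to0\ \text{ in }L_x^4L_v^2.
\]
By the Leibniz rule and Lemma~\ref{lem:gain}, $\partial^aJ^n-K\partial^ah^n\to0$ boundedly in $L^2(\nu^{-1})$ for $|a|\le2$. The functions $\partial^ah^n$ and $\jb v^{-1}\Tr\partial^ah^n$ are bounded in $L_t^\infty L^2$. Velocity averaging and the compactness of $K$ on $L_v^2$ then give $K\partial^ah^n\to0$ in $L^2([-\tau,0]\times\Omega)$.

\emph{Step 2: damped transport.} We drop the index $n$. To make all weighted norms finite, let $\chi=\jb{\epsilon v}^{-1}$ with $\epsilon>0$. Put
\[
e_a=\|\chi\partial^ah\|_{L^2},\qquad d_a=\|\nu^{1/2}\chi\partial^ah\|_{L^2},\qquad\mathsf d_j^2=\sum_{|a|=j}d_a^2 .
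\]
Since $\nu[\cdot]$ is a convolution in $v$,
\[
|\partial^c\nu[f]|\le C\nu(v)\Bigl(1+\sum_{|c'|\le|c|}\|\partial^{c'}h(x,\cdot)\|_{L_v^2}\Bigr).
\]
The bracket is bounded in $L_x^4$ for $|c|=1$ and in $L_x^2$ for $|c|=2$. So the norm of $\chi[\partial^a,\nu[f]]h$ in $L^2(\nu^{-1})$ is at most
\[
C\|\nu^{1/2}\chi h\|_{L_x^4L_v^2}\quad(|a|=1),\qquad
C\|\nu^{1/2}\chi h\|_{L_x^\infty L_v^2}+C\|\nu^{1/2}\chi\nabla_{x,v}h\|_{L_x^4L_v^2}\quad(|a|=2).
\]
By interpolation in $x$, each is at most $\delta\mathsf d_{|a|}+C_\delta\sum_{j<|a|}\mathsf d_j$ for any $\delta>0$. The commutator $[\partial^a,v\cdot\nabla_x]h$ consists of derivatives $\partial^{a'}h$ of the same order with one fewer velocity derivative. The function $\chi\partial^ah$ and its transport derivative lie in $L^\infty_tL^2$, so the $L^2$ energy identity applies. It gives, for any $\delta>0$,
\[
\frac d{dt}e_a^2+\frac12d_a^2\le C\|J\|_{H^2(\nu^{-1})}^2+C\sum_{a'}d_{a'}^2+\delta\mathsf d_{|a|}^2+C_\delta\sum_{j<|a|}\mathsf d_j^2,
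\]
with constants independent of $\epsilon$.

Within each order, sum these inequalities with weights that decrease rapidly in the number of velocity derivatives. This absorbs the terms $d_{a'}^2$. Then fix $\delta$ small, and sum over the orders with rapidly decreasing weights. We obtain $E\asymp\sum_ae_a^2$ with $E'+cE\le C\|J\|_{H^2(\nu^{-1})}^2$, where $c,C$ depend only on $z$. Integrate, let $\epsilon\to0$, and use Step 1:
\[
\limsup_n\|h^n(0)\|_{H^2}^2\le Ce^{-c\tau}.
\]
Since $\tau$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:activity}]
By Lemma~\ref{lem:support}, $\pi_t(\mathcal B_z)=1$ for every $t$. Hence $F$ is a $(3,R)$-solution satisfying \eqref{eq:initial} with $p=2$, $q=3$, and $R=R(z)$. Theorem~\ref{thm:main}(c) gives uniqueness. Almost every branch in Proposition~\ref{prop:superposition} lies in $\mathcal B_z$ at rational times. It does so at all times, because $\mathcal B_z$ is closed.

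For such a branch put $a(t)=\|h(t)\|_\Hc\le z$ and $T_z=T_{z,z_*/2}$. For $s\ge T_z$, \eqref{eq:unique} identifies the branch after time $s$ with the solution in \eqref{eq:small}. Thus
\[
a(s+t)\le a(s)\exp\bigl(-c_0\lambda(1-a(s)/z_*)t\bigr).
\]
Taking $s=T_z$ shows that $\sum_ja(T_z+j)\le C$. Applying the inequality on successive unit intervals then gives $a(t)\le C_ze^{-c_0\lambda t}$. Finally, $\|h_k(t)\|_{\Hc_k}\le\int a(t)^k\,d\Lambda$.
\end{proof}

\section{Consequences for limits and observables}\label{sec:consequences}
Theorem~\ref{thm:main} shows that the only correlations that survive are those carried by momentum and energy. In particular, the moment condition of \cite{Miller} is exactly what selects $\mu^{\otimes k}$. For a real observable with $|\varphi(x,v)|\le\jb v^q$, consider as in \cite{Miller} the generating function and the connected correlations
\[
\mathcal Z(\beta,t)=\sum_{k\ge0}\frac{\beta^k}{k!}\jb{\varphi^{\otimes k},f_k(t)},\qquad\mathfrak c_n(t)=\partial_\beta^n\log\mathcal Z(\beta,t)\big|_{\beta=0}.
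\]

\begin{corollary}
Let $F$ satisfy the hypotheses of Theorem~\ref{thm:main} on every interval $[0,T]$, with the same $R$.
\begin{enumerate}
\item[(a)] The limit $(f_k^\infty)$ is factorized if and only if $M_f$ is $\pi_0$-almost surely constant. It equals $(\mu^{\otimes k})$ if and only if $F(0)$ is macroscopically admissible.
\item[(b)] For real $\beta$, we have $\bigl|\mathcal Z(\beta,t)-\int e^{\beta\jb{\varphi,M_f}}d\pi_0\bigr|\le C_\beta e^{-\eta t}$.
\item[(c)] If $M_f=M$ almost surely and $\eta<\omega_q(M)$, then $|\mathfrak c_n(t)|\le C_{n,\eta}e^{-n\eta t}$ for every $n\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For a collision invariant $\psi$, the quantity $\jb{\psi^{\otimes2},f_2^\infty}-\jb{\psi,f_1^\infty}^2$ is the variance of $\jb{\psi,f}$ under $\pi_0$. This proves (a). By Proposition~\ref{prop:superposition}, $\mathcal Z$ is the moment generating function of the bounded variable $\jb{\varphi,f(t)}$. By Theorem~\ref{thm:branch}, this variable is within $Ce^{-\eta t}$ of $\jb{\varphi,M_f}$, which proves (b). For $n\ge2$, the $n$th cumulant is unchanged by adding a constant and is homogeneous of degree $n$. This proves (c).
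\end{proof}

\appendix
\section{Moment and entropy inequalities for rough solutions}\label{sec:appendix}
Both parts of Lemma~\ref{lem:rough} follow by truncating the test function. The moment truncation is that of Mischler and Wennberg \cite{MW}. For the entropy identity in the homogeneous case, see \cite{Lu}.

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
\emph{Moments.} Let $\psi_n(y)=y^{q/2}$ for $y\le n$, continued by its tangent line, and put $\phi_n=\psi_n(\jb v^2)$. This function differs from a multiple of $\jb v^2$ by a bounded function. Since energy is conserved, $\frac d{dt}\int f\phi_n=\frac12\int Bff_*\Delta\phi_n$. For $|v_*|\le|v|$, convexity gives
\[
\Delta\phi_n\le\psi_n(\jb v^2+\jb{v_*}^2)-\psi_n(\jb v^2)\le C\jb{v_*}^2\jb v^{-2}\phi_n(v).
\]
Hence $B(\Delta\phi_n)_+\le C\jb{v_*}^\gamma\phi_n(v)$ on this set. By symmetry and Gronwall's inequality, $\int f\phi_n$ and $\int_0^T\!\int Bff_*|\Delta\phi_n|$ are bounded independently of $n$. By Fatou's lemma the same bounds hold for $\phi$.

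By \eqref{eq:Povzner}, $(1-\kappa)b_0\phi\le\int b|\Delta\phi|\,d\sigma+C\phi_*$. For $|v_*|\le|v|$ we also have $|v-v_*|^\gamma\phi_*\le2\jb{v_*}^\gamma\phi$. Together these give $\int_0^T\!\int Bff_*\max(\phi,\phi_*)<\infty$.

\emph{Entropy.} Put $\hat f=f+e^{-|v|}$ and $\tilde f=(f+n^{-1}e^{-|v|})\wedge n$, and define
\[
\beta_n(a,v)=\int_0^a\log\bigl((y+n^{-1}e^{-|v|})\wedge n\bigr)\,dy.
\]
Write $X=f'f_*'$ and $Y=ff_*$, and let $\tilde X,\tilde Y$ be the same products for $\tilde f$. Since $|\log\tilde f|\le C_n\jb v$, the chain rule gives
\[
\int\beta_n(f(t),v)+\frac14\int_s^t\!\!\int B(X-Y)\log(\tilde X/\tilde Y)=\int\beta_n(f(s),v).
\]
We bound the negative part of $(X-Y)\log(\tilde X/\tilde Y)$ independently of $n$. By the pre/post-collisional symmetry it suffices to treat the case $X>Y$, $\tilde X<\tilde Y$. Then at most one of $\tilde f',\tilde f_*'$ equals $n$, so $X/\tilde X\le\max(1,f'/n,f_*'/n)$. The negative part is therefore at most
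\[
X\tilde Y/\tilde X\le\hat f\hat f_*+(f'+f_*')\min(\hat f,\hat f_*).
\]
This is integrable against $B$. For the first term use \eqref{eq:bilinear}. For the second use \eqref{eq:regular} and its images under $v\leftrightarrow v_*$ and $\sigma\to-\sigma$. So Fatou's lemma applies to the middle term as $n\to\infty$.

Finally, $\beta_n(f,v)\to f\log f-f$, and $\int_0^f\log(y\wedge1)\,dy\le\beta_n(f,v)\le f\log(1+f)$. The lower bound is integrable because the energy is finite. Use Fatou's lemma at time $t$ and dominated convergence at time $s$. The case $s=0$ shows that the entropy is finite at all times, and the general case follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000).
\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).
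\bibitem{ALR} Z. Ammari, Q. Liard, C. Rouffort, On well-posedness and uniqueness for general hierarchy equations of Gross--Pitaevskii and Hartree type, arXiv:1802.09041.
\bibitem{AMPT} I. Ampatzoglou, J. K. Miller, N. Pavlovi\'c, M. Taskovi\'c, On the global in time existence and uniqueness of solutions to the Boltzmann hierarchy, arXiv:2402.00765.
\bibitem{ACI} L. Arkeryd, S. Caprino, N. Ianiro, The homogeneous Boltzmann hierarchy and statistical solutions to the homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 63 (1991).
\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, Unconditional uniqueness for the cubic Gross--Pitaevskii hierarchy via quantum de Finetti, arXiv:1307.3168.
\bibitem{CH} X. Chen, J. Holmer, The derivation of the Boltzmann equation from quantum many-body dynamics, arXiv:2312.08239.
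\bibitem{Des} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, \emph{Arch. Ration. Mech. Anal.} 110 (1990).
\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005).
\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.} 38 (1974).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, \emph{Ann. of Math.} 130 (1989).
\bibitem{Duan} R. Duan, Hypocoercivity of linear degenerately dissipative kinetic equations, \emph{Nonlinearity} 24 (2011).
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} 225 (2017); arXiv:1603.06037.
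\bibitem{EP} R. Esposito, M. Pulvirenti, Statistical solutions of the Boltzmann equation near the equilibrium, \emph{Transport Theory Statist. Phys.} 18 (1989).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
\bibitem{GSR} F. Golse, L. Saint-Raymond, Velocity averaging in $L^1$ for the transport equation, \emph{C. R. Math. Acad. Sci. Paris} 334 (2002).
\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation II, in \emph{Rarefied Gas Dynamics}, Academic Press, 1963.
\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.
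\bibitem{HS} E. Hewitt, L. J. Savage, Symmetric measures on Cartesian products, \emph{Trans. Amer. Math. Soc.} 80 (1955).
\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.
\bibitem{Lions} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, II, \emph{J. Math. Kyoto Univ.} 34 (1994).
\bibitem{Lu} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 96 (1999).
\bibitem{Miller} J. K. Miller, On convergence to equilibrium for the Boltzmann hierarchy, arXiv:2610.24089.
\bibitem{MW} S. Mischler, B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).
\bibitem{MN} C. Mouhot, L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006).
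\bibitem{Spohn} H. Spohn, Boltzmann hierarchy and Boltzmann equation, in \emph{Kinetic Theories and the Boltzmann Equation}, Lecture Notes in Math. 1048, Springer, 1984.
\bibitem{Ukai} S. Ukai, On the existence of global solutions of mixed problem for non-linear Boltzmann equation, \emph{Proc. Japan Acad.} 50 (1974).
\end{thebibliography}

\end{document}
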